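\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\X}{\mathbf{X}}\newcommand{\Y}{\mathbf{Y}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}\newcommand{\C}{\mathbf{C}}\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}\newcommand{\V}{\mathbf{V}}\newcommand{\T}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bO}{\mathbf{O}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}\newcommand{\G}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\pa}{pa}\DeclareMathOperator{\de}{de}\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\forb}{forb}\DeclareMathOperator{\possde}{possde}
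\DeclareMathOperator{\posscn}{posscn}

\title{On the Forbidden Projection in Causal Graphs: Shorter Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a total causal effect is estimated by covariate adjustment, the \(\bO\)-set is the most efficient valid adjustment set. Witte, Henckel, Maathuis and Didelez proved that it is the parent set of the outcomes in the forbidden projection, and that this projection retains what is needed to choose an adjustment set. We simplify the proof of this theorem in three steps. First, we read the characterisation off a single description of the causal nodes, without case distinctions and for a whole range of projections. Second, we obtain the preservation of valid adjustment sets from the fact that an open path cannot turn round among the descendants of the causal nodes. Third, we reduce amenable partially directed graphs to the fully directed case by reversing one covered edge at a time. We also show by example that some of the auxiliary statements in the original paper need an extra condition when there are several treatments, and we prove corrected versions.
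\end{abstract}

\section{Introduction}

A causal directed acyclic graph (DAG) often admits many valid adjustment sets for the effect of treatments \(\X\) on outcomes \(\Y\). They are described by the generalised adjustment criterion \citep{Shpitser2010,Perkovic2018}. \citet{HPM19} (HPM19) singled out one of them, the \(\bO\)-set, and proved that it minimises the asymptotic variance in linear models. \citet{RS20} (RS20) did the same for non-parametric estimators. The key result of \citet{WHMD20} (WHMD20) explains what this set is: once the forbidden nodes have been marginalised out, it consists of the parents of the outcomes. They also showed that this marginalisation, the forbidden projection, leaves the valid adjustment sets unchanged, and they extended both facts to amenable maximally oriented partially directed acyclic graphs (maxPDAGs).

The construction has since been taken up in several directions. \citet{Henckel2024} used it for conditional instrumental sets. \citet{Schubert2026a} showed, for one treatment and one outcome in an amenable completed partially directed acyclic graph, that one may marginalise over all possible descendants of the treatment instead, and \citet{Schubert2026b} added background knowledge. \citet{Guo2023} studied a related graph reduction, and \citet{Zhao2024} developed a general calculus for walks under marginalisation. As far as we know, the proofs in WHMD20 have remained the simplest ones for the theorem in its full generality.

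In this paper, we give simpler proofs. After fixing notation (Section~\ref{sec:setting}), we state the results for DAGs (Section~\ref{sec:proj}). First, we prove the characterisation of the \(\bO\)-set in one paragraph, from the definitions alone. The original proof, by two inclusions and a case distinction, is not long either, but ours gives a more general formula that also serves for maxPDAGs. Second, we replace the extensive case analysis behind the preservation of valid adjustment sets by one operation on paths (Appendix~\ref{appB}). Third, we treat maxPDAGs with a single lemma (Appendix~\ref{appC}). Beyond the adjustment criterion, the only external result in our arguments is a theorem of \citet{Chickering1995} on Markov equivalent DAGs, and it is needed only for maxPDAGs. The applications in WHMD20 to the IDA algorithm and to variable selection are not our subject.

\section{Adjustment for Known Causal Structure}
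\label{sec:setting}

We recall the setting here and collect the remaining terminology in Appendix~\ref{appA}. Throughout, \(\X\) and \(\Y\) are disjoint subsets of the node set \(\V\) of a DAG \(\D\).

\textbf{Causal nodes and forbidden nodes.} A path from \(\X\) to \(\Y\) is \emph{proper} if it meets \(\X\) only in its first node. It is \emph{causal} if it is directed towards \(\Y\), and \emph{non-causal} otherwise. The set \(\cn(\X,\Y,\D)\) of \emph{causal nodes} consists of the nodes outside \(\X\) that lie on proper causal paths. We write
\[
\C=\cn(\X,\Y,\D),\qquad \R=\de(\C,\D),\qquad \A=\V\setminus\R,\qquad \F=\R\setminus(\X\cup\Y).
\]
The \emph{forbidden set} is \(\forb(\X,\Y,\D)=\R\cup\X\).

\textbf{Valid adjustment sets.} Like WHMD20, we work with the generalised adjustment criterion \citep{Shpitser2010,Perkovic2018}, both in DAGs and in their latent projections. A set \(\Z\) of nodes outside \(\X\cup\Y\) is a \emph{valid adjustment set} if and only if it contains no forbidden node and blocks every proper non-causal path from \(\X\) to \(\Y\). Validity is always relative to \((\X,\Y)\).

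\begin{definition}[\(\bO\)-set; HPM19]
\(\bO(\X,\Y,\D)=\pa(\C,\D)\setminus\forb(\X,\Y,\D)\).
\end{definition}

If \(\Y\subseteq\de(\X,\D)\), then no valid adjustment set gives a smaller asymptotic variance than the \(\bO\)-set. This holds for least squares in causal linear models (HPM19) and for regular asymptotically linear non-parametric estimators (RS20). We do not use or reprove these variance comparisons. As in WHMD20, they carry over to the set \(\bO^*\) below because the two sets coincide.

\section{The \(\bO\)-Set as a Parent Set}
\label{sec:proj}

In this section we consider DAGs. The proofs are in Appendix~\ref{appB}, and maxPDAGs follow in Appendix~\ref{appC}.

\begin{definition}[Latent and forbidden projection; \citealp{VermaPearl1990}; WHMD20]
\label{def:proj}
The \emph{latent projection} of \(\D\) over \(\mathbf{L}\subseteq\V\) has node set \(\V\setminus\mathbf{L}\). It has an edge \(U\to W\) whenever \(\D\) has a directed path from \(U\) to \(W\) with all inner nodes in \(\mathbf{L}\). It has an edge \(U\leftrightarrow W\) whenever \(\D\) has a path \(U\leftarrow\dots\to W\) whose inner nodes are all non-colliders in \(\mathbf{L}\). The \emph{forbidden projection} \(\D^{\X\Y}\) is the latent projection over \(\F\), and
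\[
\bO^*(\X,\Y,\D)=\pa(\Y,\D^{\X\Y})\setminus(\X\cup\Y).
\]
\end{definition}

Imagine searching backwards from the outcomes, along edges that stay inside a given set \(\bS\). If \(\bS\) contains the causal nodes and lies within \(\de(\X,\D)\setminus\X\), the search visits exactly the causal nodes, whatever else \(\bS\) may contain. The nodes at which it leaves \(\bS\) are therefore parents of causal nodes, and they are also the parents of the outcomes after projection. This is the whole argument for the main result, Proposition~10 of WHMD20.

\begin{proposition}
\label{main}
Let \(\Y\subseteq\de(\X,\D)\). Then \(\bO(\X,\Y,\D)=\bO^*(\X,\Y,\D)\). More generally, if \(\C\subseteq\bS\subseteq\de(\X,\D)\setminus\X\) and \(\cH\) is the latent projection of \(\D\) over \(\bS\setminus\Y\), then
\begin{equation}
\label{eq:main}
\pa(\Y,\cH)\setminus\Y=\pa(\C,\D)\setminus\bS.
\end{equation}
\end{proposition}

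Both \(\X\) and \(\Y\) may be sets, and no valid adjustment set need exist. The largest choice of \(\bS\) corresponds to the modified projection of \citet{Schubert2026a}.

Next, the projection loses nothing that matters for adjustment. This is Proposition~8 of WHMD20, and it requires no assumption on \(\Y\).

\begin{proposition}
\label{valid}
The graphs \(\D\) and \(\D^{\X\Y}\) have the same valid adjustment sets.
\end{proposition}

The projection also shows whether adjustment is possible at all, and for a single outcome it is then again a causal DAG.

\begin{proposition}
\label{exist}
Let \(\Y\subseteq\de(\X,\D)\). The following are equivalent:
\begin{enumerate}
\item[(a)] a valid adjustment set exists in \(\D\);
\item[(b)] \(\X\cap\R=\emptyset\);
\item[(c)] \(\D^{\X\Y}\) has no edge \(X\leftrightarrow Y\) or \(X\leftarrow Y\) with \(X\in\X\) and \(Y\in\Y\);
\item[(d)] \(\bO^*(\X,\Y,\D)\) is a valid adjustment set in \(\D\).
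\end{enumerate}
\end{proposition}

\begin{proposition}
\label{causal}
Let \(\D\) be a causal DAG and let \(Y\in\de(\X,\D)\) be a single outcome. A valid adjustment set exists if and only if \(\D^{\X Y}\) is a causal DAG with no edge from \(Y\) into \(\X\).
\end{proposition}

The equivalence of (a) with (b) is due to \citet[Corollary~27]{Perkovic2018}, and that of (a) with (d) to HPM19. Our proof recovers both. Propositions~\ref{exist} and~\ref{causal} correspond to Propositions~6 and~7 of WHMD20, which do not mention edges \(X\leftarrow Y\). These edges cannot be ignored.

\begin{example}
Let \(\D\) be \(X_1\to Y\to X_2\), with \(\X=\{X_1,X_2\}\). Here \(\F=\emptyset\), so \(\D^{\X Y}=\D\) is a causal DAG and has no bi-directed edge. Yet no valid adjustment set exists, because nothing blocks \(X_2\leftarrow Y\).
\end{example}

If no treatment is a descendant of an outcome, and in particular if there is only one treatment, such edges do not occur and our statements reduce to the original ones.

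\section{Conclusions}

We derived the theory of the forbidden projection in DAGs from two facts. A backward search from the outcomes among the forbidden nodes outside \(\X\) finds exactly the causal nodes, which identifies the \(\bO\)-set. An open path that enters the descendants of the causal nodes can only run forwards, which shows that the projection preserves validity. For an amenable maxPDAG, the set of these descendants is the same in every DAG represented, so the same facts apply.

The second fact relies on there being no bi-directed edge between \(\A\) and \(\R\). With hidden variables such edges can occur, and our argument does not cover that setting.

\appendix

\section{Terminology}
\label{appA}

\textbf{Paths and ancestry.} Graphs are finite, and the nodes of a path are distinct. A single node counts as a trivial directed path, so every node is its own ancestor and descendant. Parents and descendants of a set are defined by taking unions. The subgraph of \(\G\) induced by \(\A\) is \(\G_\A\). In an acyclic graph, directed paths can always be concatenated to a directed path.

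\textbf{Blocking.} An inner node of a path is a \emph{collider} if both adjoining edges have an arrowhead at it. A path is \emph{open} given \(\Z\) if all its colliders are ancestors of \(\Z\) and none of its other inner nodes is in \(\Z\). Otherwise \(\Z\) \emph{blocks} it.

\textbf{Causal DAGs.} A DAG \(\D\) is \emph{causal} if, for each \(\T\subseteq\V\), the density under \(do(\T=\mathbf{t}')\) is the truncated factorisation \(\mathbf{1}(\mathbf{t}=\mathbf{t}')\prod_{V\notin\T}f(v\mid\pa(V,\D))\).

\textbf{MaxPDAGs.} A \emph{v-structure} is an induced subgraph \(U\to V\leftarrow W\). For a graph \(\G\) with directed and undirected edges, \([\G]\) is the set of DAGs obtained by orienting the undirected edges without creating a new v-structure. We call \(\G\) a \emph{maxPDAG} if \([\G]\neq\emptyset\) and each undirected edge takes both orientations in \([\G]\). The last condition is the usual closure under the rules of \citet{Meek1995}. A set is a valid adjustment set in \(\G\) if it is one in every \(\D\in[\G]\).

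\textbf{Possibly causal paths and amenability.} Following \citet{Perkovic2017}, a path \((V_1,\dots,V_m)\) is \emph{possibly causal} if \(\G\) has no edge \(V_i\leftarrow V_j\) with \(i<j\). The sets \(\possde\) and \(\posscn\) are defined like \(\de\) and \(\cn\), but with possibly causal paths. We put \(\forb(\X,\Y,\G)=\possde(\posscn(\X,\Y,\G),\G)\cup\X\) and \(\bO(\X,\Y,\G)=\pa(\cn(\X,\Y,\G),\G)\setminus\forb(\X,\Y,\G)\). The graph is \emph{amenable} if no proper possibly causal path from \(\X\) to \(\Y\) begins with an undirected edge.

\section{Proofs for Section 3}
\label{appB}

\begin{proof}[Proof of Proposition~\ref{main}]
A directed path that starts in \(\de(\X,\D)\) and avoids \(\X\) can be extended backwards until it first meets \(\X\). Hence, for any \(\X\) and \(\Y\),
\begin{equation}
\label{eq:obs}
\text{every directed path within \(\de(\X,\D)\setminus\X\) that ends in \(\Y\) lies in \(\C\).}
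\end{equation}
So \(\Y\subseteq\C\subseteq\bS\), and the nodes from which a directed path within \(\bS\) leads to \(\Y\) are exactly the causal nodes. By Definition~\ref{def:proj}, a node outside \(\bS\) is a parent of \(\Y\) in \(\cH\) exactly when it has a child of this kind (stop the path at its first outcome). This is~\eqref{eq:main}. Taking \(\bS=\forb(\X,\Y,\D)\setminus\X\) and removing \(\X\) from both sides gives \(\bO^*=\bO\).
\end{proof}

The other three propositions rest on the following lemma. Part (i) is a form of Lemma~16 in WHMD20, and the path in part (iii) is the one behind Corollary~27 of \citet{Perkovic2018}.

\begin{lemma}
\label{cut}
Let \(\cH\) be either \(\D\) or \(\D^{\X\Y}\).
\begin{enumerate}
\item[(i)] The edges of \(\cH\) with an arrowhead in \(\A\) are exactly the edges of \(\D_\A\).
\item[(ii)] Let \(\Z\subseteq\A\). A path of \(\cH\) that starts in \(\A\) and is open given \(\Z\) consists of a path in \(\D_\A\), its \emph{stem}, followed by a directed path whose nodes after the first lie outside \(\A\), its \emph{tail}. Either part may be trivial.
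\item[(iii)] If \(\X\cap\R\neq\emptyset\), then \(\D^{\X\Y}\) has an edge \(X\leftarrow Y\) or \(X\leftrightarrow Y\) with \(X\in\X\) and \(Y\in\Y\), and neither graph has a valid adjustment set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) No node of \(\A\) has a parent in \(\R\). As \(\F\subseteq\R\), projecting neither adds nor removes an edge with an arrowhead in \(\A\).

(ii) By (i), the ancestors of \(\Z\) lie in \(\A\), so the path has no collider outside \(\A\). Also by (i), the path can leave \(\A\) only along a forward edge, and no forward edge leads back into \(\A\). Once it has left, it must therefore continue forwards.

(iii) Take a shortest directed path \(C\to\dots\to X\) from \(\C\) to \(\X\). Its inner nodes lie in \(\R\setminus(\C\cup\X)\), and hence in \(\F\), since \(\Y\cap\R\subseteq\C\) by~\eqref{eq:obs}. Follow a proper causal path from \(C\) to its first outcome \(Y\), where possibly \(Y=C\). Together these give a proper non-causal path \(X\leftarrow\dots\leftarrow C\to\dots\to Y\) whose inner nodes are non-colliders in \(\F\). Only forbidden nodes can block it. It projects to \(X\leftarrow Y\) if \(Y=C\) and to \(X\leftrightarrow Y\) otherwise, and nothing blocks a single edge.
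\end{proof}

\begin{proof}[Proof of Proposition~\ref{valid}]
By Lemma~\ref{cut}(iii) we may assume \(\X\subseteq\A\). In both graphs, the non-forbidden nodes outside \(\Y\) form the set \(\A\setminus(\X\cup\Y)\). Indeed, causal nodes of \(\D^{\X\Y}\) are causal in \(\D\), so their descendants lie outside \(\A\).

Fix \(\Z\subseteq\A\setminus(\X\cup\Y)\), and take an open proper non-causal path from \(\X\) to \(\Y\) in one of the graphs. Keep its stem and transfer its tail to the other graph, either by deleting the nodes in \(\F\) or by expanding each edge into a directed path through \(\F\). The new tail has the same endpoints, and after its first node it avoids \(\A\), hence also \(\X\), \(\Z\) and the stem. We therefore obtain a proper path. It is non-causal because the stem is not a causal path. It is open because the colliders are unchanged and, by Lemma~\ref{cut}(i), so are the ancestors of \(\Z\).
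\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Clearly (d) implies (a), and by Lemma~\ref{cut}(iii) each of (a) and (c) implies (b). Assume (b). Then \(\X\subseteq\A\), and the nodes of \(\D^{\X\Y}\) outside \(\A\) are exactly the outcomes. Thus (c) follows from Lemma~\ref{cut}(i).

By Proposition~\ref{valid}, we may check (d) in \(\D^{\X\Y}\), where \(\bO^*\subseteq\A\setminus\X\) contains no forbidden node. On a proper path from \(\X\) to \(\Y\) that is open given \(\bO^*\), the last node of the stem is a parent of the next node, an outcome. So it lies in \(\bO^*\cup\X\). It is not a collider, so it is not in \(\bO^*\). Hence it is in \(\X\), the stem is trivial and the path is causal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{causal}]
The `if' part follows from Proposition~\ref{exist}. Conversely, let a valid adjustment set exist, so that \(\R=\F\cup\{Y\}\). By Lemma~\ref{cut}(i) and~\eqref{eq:main}, \(\D^{\X Y}\) is \(\D_\A\) together with a childless node \(Y\) whose parent set is \(\bP=\pa(\C,\D)\setminus\R\).

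Integrate \(\F\) out of the truncated factorisation for \(\T\subseteq\A\cup\{Y\}\). The factors of nodes in \(\A\) are unaffected. If \(Y\in\T\), the other factors integrate to one. If \(Y\notin\T\), they give
\[
k(y\mid\mathbf{a})=\int\prod_{V\in\R}f(v\mid\pa(V,\D))\,d\mathbf{f},
\]
a density in \(y\) that is the same for all such \(\T\). By~\eqref{eq:obs}, no causal node has a parent in \(\R\setminus\C\). The factors of \(\R\setminus\C\) can thus be integrated out first, so \(k\) depends on \(\mathbf{a}\) only through \(\mathbf{p}\). The choice \(\T=\emptyset\) shows that \(k=f(y\mid\mathbf{p})\). We have obtained the truncated factorisation of \(\D^{\X Y}\).
\end{proof}

\section{Extension to Amenable MaxPDAGs}
\label{appC}

In this appendix, \(\G\) is a maxPDAG that is amenable relative to \((\X,Y)\), where the outcome is a single node, as in WHMD20. We now put
\[
\R=\possde(\posscn(\X,Y,\G),\G),\qquad \A=\V\setminus\R,\qquad \F=\R\setminus(\X\cup\{Y\}).
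\]
The projection \(\G^{\X Y}\) and the set \(\bO^*(\X,Y,\G)\) are given by Definition~\ref{def:proj}, with undirected edges between retained nodes kept. If \(Y\notin\possde(\X,\G)\), then \(\F=\emptyset\) and \(\G^{\X Y}=\G\).

We use two standard tools.

\textbf{Covered edges} \citep[Theorem~2]{Chickering1995}. An edge \(U\to W\) of a DAG is \emph{covered} if \(\pa(W)=\pa(U)\cup\{U\}\). If two DAGs have the same adjacencies and v-structures, then the edges on which they differ can be reversed one at a time, each being covered when it is reversed, so that every intermediate graph is a DAG with these adjacencies and v-structures. In particular, any two members of \([\G]\) are connected by covered reversals within \([\G]\).

\textbf{Shortcuts} \citep[cf.][]{Perkovic2017}. A \emph{shortcut} of a possibly causal path is a shortest subsequence that forms a path with the same endpoints. It is possibly causal and has no chords. If its first edge points forwards in \(\D\in[\G]\), then all its edges do. Otherwise, the first backward edge would complete a v-structure of \(\D\), and so would point backwards in \(\G\) as well.

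The following lemma contains the invariance of the forbidden set, which is Lemma~E.8 of HPM19. We prove it afresh, using Chickering's method for establishing invariants of equivalence classes.

\begin{lemma}
\label{inv}
Let \(\D\in[\G]\).
\begin{enumerate}
\item[(i)] \(\R=\de(\cn(\X,Y,\D),\D)\), and all edges of \(\G\) between \(\A\) and \(\R\) point into \(\R\).
\item[(ii)] If a directed path of \(\D\) starts in \(\A\) and continues in \(\R\), its shortcuts are directed in \(\G\).
\item[(iii)] \(\R\subseteq\de(\X,\G)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write \(\R_\D=\de(\cn(\X,Y,\D),\D)\). Directed paths of \(\D\) are possibly causal in \(\G\). Hence \(\R_\D\subseteq\R\), and by amenability no proper causal path of \(\D\) begins with an edge that is undirected in \(\G\).

Let \(\D'\in[\G]\) arise from \(\D\) by reversing a covered edge \(U\to W\), which is then undirected in \(\G\). We show \(\R_{\D'}\subseteq\R_\D\) in two steps.
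\begin{itemize}
\item \emph{The causal nodes of \(\D'\) lie in \(\R_\D\).} A proper causal path of \(\D'\) that is not one of \(\D\) contains \(W\to U\), but not as its first edge. The predecessor of \(W\) is a parent of \(U\), so skipping \(W\) gives a proper causal path of \(\D\). In \(\D\), the skipped node is a child of the causal node \(U\).
\item \emph{\(\R_\D\) is closed under taking children in \(\D'\).} We need only show that \(W\in\R_\D\) implies \(U\in\R_\D\). If \(W\) has a \(\D\)-parent in \(\R_\D\), that parent is \(U\) or a parent of \(U\), and we are done. Otherwise \(\D\) has a proper causal path \(X\to W\to\dots\to Y\). Then \(U\notin\X\) by amenability, and \(X\to U\to W\to\dots\to Y\) is also a proper causal path.
\end{itemize}
The reversed edge is covered in \(\D'\), so \(\R_{\D'}=\R_\D\) by symmetry. Thus \(\R_\D\) is the same set \(\R_0\) for all \(\D\in[\G]\). Being closed under taking children in all these DAGs, \(\R_0\) cannot be left along a forward or undirected edge of \(\G\).

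To see that \(\R\subseteq\R_0\), it now suffices to show \(V\in\R_0\) whenever \(X\to V\) begins a proper possibly causal path to \(Y\). Take a shortcut of the part from \(V\) to \(Y\), and a DAG in \([\G]\) in which its first edge, if any, points forwards. In this DAG the shortcut is directed, so \(V\) is a causal node.

(ii) By (i), the first edge of the shortcut is directed in \(\G\). So the shortcut is directed in every member of \([\G]\), and hence in \(\G\).

(iii) From any node of \(\R\), move to \(\D\)-parents in \(\R\) for as long as possible. By (i), the node reached is causal in \(\D\). Its predecessor on a proper causal path is outside \(\R\), and so lies in \(\X\cap\A\). Now apply (ii).
\end{proof}

\begin{proposition}
\label{pdag}
Let \(Y\in\possde(\X,\G)\).
\begin{enumerate}
\item[(a)] \(\bO(\X,Y,\G)=\bO^*(\X,Y,\G)=\bO(\X,Y,\D)\) for every \(\D\in[\G]\).
\item[(b)] A valid adjustment set exists in \(\G\) if and only if \(\X\cap\R=\emptyset\), and then \(\bO^*(\X,Y,\G)\) is one.
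\item[(c)] In that case, \(\G^{\X Y}\) is a maxPDAG with \([\G^{\X Y}]=\{\D^{\X Y}:\D\in[\G]\}\), and it has the same valid adjustment sets as \(\G\).
\end{enumerate}
\end{proposition}

\begin{proof}
Cutting a possibly causal path from \(\X\) to \(Y\) at its last treatment shows that \(Y\in\R\). By Lemma~\ref{inv}, it follows that \(Y\in\de(\X,\G)\), that \(\G\) and all \(\D\in[\G]\) are projected over the same set \(\F\), and that \(Y\) has the same parents in \(\A\) in all these projections.

(a) Apply~\eqref{eq:main} to the DAG formed by the directed edges of \(\G\), with \(\bS=\R\setminus\X\), as Lemma~\ref{inv}(iii) permits. Removing \(\X\) gives the first equality. The second follows from \(\bO^*(\X,Y,\G)=\bO^*(\X,Y,\D)\) and Proposition~\ref{main}.

(b) Apply Proposition~\ref{exist} to each \(\D\in[\G]\).

(c) By Lemma~\ref{inv}(i), \(\G^{\X Y}\) is \(\G_\A\) with a childless node \(Y\) attached by directed edges. Each \(\D^{\X Y}\) is \(\D_\A\) with \(Y\) attached by the same edges, so it belongs to \([\G^{\X Y}]\). Conversely, given \(\cH\in[\G^{\X Y}]\), take any \(\D\in[\G]\) and orient the edges within \(\A\) as in \(\cH\). Since no edge points from \(\R\) to \(\A\), this creates no cycle. Each resulting v-structure is either centred in \(\R\) and present in \(\D\), or contained in \(\A\) and present in \(\cH\). So we obtain a member of \([\G]\) that projects to \(\cH\). Consequently, every undirected edge of \(\G^{\X Y}\) takes both orientations in \([\G^{\X Y}]\), and \(\G^{\X Y}\) is a maxPDAG. The last claim is Proposition~\ref{valid}, applied to each \(\D\in[\G]\).
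\end{proof}

By Proposition~\ref{causal}, the maxPDAG in (c) represents a causal DAG whenever \(\G\) does. With one treatment, \(\X\cap\R=\emptyset\) holds by acyclicity, so (c) always applies. With several treatments, Propositions~19 and~25 of WHMD20 assert that bi-directed edges detect the absence of a valid adjustment set, and that validity is preserved even in that case. The following example shows that the hypothesis of (c) is in fact needed.

\begin{example}
Let \(\G\) have the edges \(X_1\to M\), \(X_1\to Y\), \(M-Y\) and \(M\to X_2\), and let \(\X=\{X_1,X_2\}\). This maxPDAG is amenable. It has no valid adjustment set, since \(X_2\in\R\). However, its forbidden projection is \(Y\leftarrow X_1\to X_2\), which has no bi-directed edge and in which the empty set is valid.
\end{example}

\end{document}
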